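\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{qst}[thm]{Question}

\begin{document}
\title[Solvable points and the Hasse principle]{Solvable points, decomposition groups, and the failure of the Hasse principle}
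\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hasse principle fails for points defined over solvable extensions. Over the function field of any $p$-adic curve, and over $\C((s,t))$, we construct smooth projective curves which have rational points everywhere locally and a zero-cycle of degree one, but no solvable point. The obstruction is a class of infinite order, so it survives extensions of any degree. We also show that the principle fails over $\Q(t)$ or over some global field.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $K$ be a field, and let $K^{\sol}$ be the union of the finite Galois extensions of $K$ with solvable Galois group. Let $X$ be a smooth geometrically integral variety over $K$. An element of $X(K^{\sol})$ is called a \emph{solvable point} of $X$. In characteristic zero, these are the points whose coordinates can be written in radicals. If $v$ is a valuation on $K$ with henselisation $K_v$, then $K^{\sol}$ embeds into $K_v^{\sol}$, so a solvable point over $K$ gives one over $K_v$. Given a set $\cV$ of non-trivial valuations on $K$, we say that the \emph{Hasse principle for solvable points} holds if for every such $X$,
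$$
X(K_v^{\sol})\neq\emptyset \text{ for all } v\in\cV \quad\Longrightarrow\quad X(K^{\sol})\neq\emptyset .
$$
When $\cV$ is not specified, it is the set of all non-trivial valuations.

If $K$ is a global field, then each $K_v^{\sol}$ is separably closed and the condition on the left always holds. By Theorem 11.2.3 of \cite{FJ}, the principle then says that $K^{\sol}$ is pseudo algebraically closed (PAC). For $K=\Q$ this is a well known open problem.

\begin{prob}[Problem 11.5.9(a) of \cite{FJ}]\label{FJproblem}
Is $\Q^{\sol}$ a PAC field?
\end{prob}

There are positive results for special varieties. P\'al \cite{Pal} showed that curves of genus $0$, $2$, $3$ and $4$ have solvable points. \c{C}iperiani and Wiles \cite{CW} proved that a genus one curve over $\Q$ with semistable Jacobian and with points everywhere locally has a solvable point. Varieties of small degree and large dimension are treated in \cite{Wooley} and \cite{GW}.

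In the other direction, P\'al \cite{Pal} constructed curves of every genus $g\geq 40$ without solvable points. His curves are defined over a discretely valued field, and a non-solvable Galois group of the residue field acts on the dual graph of the special fibre without fixed points. This is a local obstruction, so it is consistent with the Hasse principle. To our knowledge, the literature contains no global obstruction to solvable points. The introduction of \cite{GW} points out that over $\Q^{\sol}$ the known cohomological obstructions all vanish.

In this paper we show that a global obstruction exists. We do so over the two-dimensional fields for which local-global principles are usually studied, as in \cite{CPS} and \cite{HHK}.

\begin{thm}\label{mainthm1}
Let $k$ be a complete discretely valued field whose residue field has prosolvable absolute Galois group, for example a $p$-adic field, $\F_q((\pi))$ or $\C((\pi))$. Let $K$ be the function field of a curve over $k$, and let $\cV$ be the set of non-trivial valuations on $K$ which are non-negative on the valuation ring of $k$. Then there is a smooth projective geometrically connected curve $X/K$ such that:
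\begin{enumerate}
\item $X(K_v)\neq\emptyset$ for every $v\in\cV$;
\item $X$ has a zero-cycle of degree one;
\item $X(K^{\sol})=\emptyset$.
\end{enumerate}
\end{thm}

The set $\cV$ contains every discrete valuation on $K$, see Remark \ref{discrete}. For power series in two variables we can allow all valuations, of any rank and any residue characteristic.

\begin{thm}\label{mainthm2}
Let $K=\C((s,t))$ be the fraction field of $\C[[s,t]]$. Then there is a smooth projective geometrically connected curve $X/K$ which has a $K_v$-point for every non-trivial valuation $v$ on $K$, has a zero-cycle of degree one, and has no solvable point.
\end{thm}

In both cases we prove more. Given $m\geq5$, the curve can be chosen so that the alternating group $\Alt_m$ is a subquotient of $\Gal(L/K)$ for every finite Galois extension $L/K$ with $X(L)\neq\emptyset$. So one cannot find a point on $X$ even if, in addition to radicals, one may solve any number of equations of degree less than $m$.

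We do not settle Problem \ref{FJproblem}, and our obstruction vanishes over global fields (Remark \ref{globalrem}). It does show that the principle cannot hold over all finitely generated fields.

\begin{thm}\label{mainthm3}
There is an explicit smooth geometrically integral surface $Z/\Q(t)$ with no solvable point which has the following property. If $\Q^{\sol}$ is PAC and $\F_\ell(t)^{\sol}$ is PAC for every prime $\ell$, then $Z$ has a solvable point over the henselisation of $\Q(t)$ at every non-trivial valuation. In particular, the Hasse principle for solvable points fails over at least one of the fields $\Q$, $\F_\ell(t)$, $\Q(t)$.
\end{thm}

The obstruction has a local part and a global part. The local part adapts the idea of \cite{Pal}. We use a non-solvable extension of a residue field to confine the local solvable points, without removing them altogether. Our curve maps to an elliptic curve $A$, and at a chosen valuation all of its local solvable points reduce to one point $a$ on the special fibre of $A$. A point over a solvable Galois extension $L/K$ is confined in this way together with all of its conjugates. Its trace is therefore a point of $A(K)$ which reduces to $[L:K]a$. For the global part, we arrange that no positive multiple of $a$ lifts to $A(K)$.

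The global part is related to Rumely's local-global principle \cite{Rumely} and its extensions in \cite{MB}. Those theorems produce algebraic points all of whose conjugates satisfy given local conditions, and their proofs use that Jacobians over finite fields are torsion. We exploit the failure of this for larger residue fields.

\subsection{Outline}
Section \ref{background} collects the facts about valuations that we need. In Section \ref{galois} we construct Galois extensions whose decomposition groups are large at essentially finitely many valuations. Section \ref{elliptic} contains the trace argument and the elliptic curves to which it applies. The curve $X$ is built in Section \ref{curve}, and the three theorems are proved in Section \ref{hasse}.

\subsection{Notation}
Valuations are Krull valuations, written additively and taken up to equivalence. A discrete valuation is one with value group $\Z$. For a valuation $v$, write $\cO_v$ for its valuation ring and $\kappa(v)$ for its residue field. A bar over an element, a polynomial or a curve denotes reduction. For a field $K$, write $K^{\sep}$ and $K^{\mathrm{alg}}$ for a separable and an algebraic closure.

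Write $\Sym_m$ and $\Alt_m$ for the symmetric and alternating groups, where always $m\geq5$. A finite Galois extension is \emph{$m$-small} if $\Alt_m$ is not a subquotient of its Galois group. Solvable extensions are $m$-small for every $m$, and an $m$-small extension is $m'$-small for every $m'\geq m$.

\section{Background on decomposition groups}\label{background}
We use the following standard facts, for which we refer to \cite{EP}. Let $L/K$ be a finite Galois extension, let $v$ be a valuation on $K$, and let $w$ be an extension of $v$ to $L$, with decomposition group $G_w\subseteq\Gal(L/K)$.
\begin{enumerate}
\item The group $G_w$ is identified with $\Gal(LK_v/K_v)$.
\item The extension $\kappa(w)/\kappa(v)$ is normal, and $G_w\to\Aut(\kappa(w)/\kappa(v))$ is surjective. Its kernel, the inertia group, is solvable. If the inertia group is trivial we say that $L$ is \emph{unramified} at $v$, and then $\kappa(w)/\kappa(v)$ is Galois with group $G_w$.
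\item If $L$ is the splitting field of a monic polynomial $f\in\cO_v[z]$ and $\bar f$ is separable, then $L$ is unramified at $v$ and $G_w$ is the Galois group of $\bar f$ over $\kappa(v)$.
\item If $v'$ is a coarsening of $v$, then $K_{v'}$ embeds into $K_v$ over $K$.
\end{enumerate}
In particular, if $\kappa(v)$ has prosolvable absolute Galois group, then so does $K_v$.

\begin{defn}
Let $M/K$ be a Galois extension with $\Alt_m\subseteq\Gal(M/K)\subseteq\Sym_m$, and let $K'/K$ be any field extension. We say that $M$ is \emph{full over $K'$} if $\Gal(MK'/K')$ contains $\Alt_m$. We say that $M$ is \emph{full at $v$} if it is full over $K_v$.
\end{defn}

If $M$ is full over $K'$, then it is full over every field between $K$ and $K'$.

\begin{lemma}\label{persist}
If $M$ is full over $K'$, then it is full over $(K')^{\sol}$. In particular, if $M$ is full at $v$, then the absolute Galois group of $\kappa(v)$ is not prosolvable.
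\end{lemma}
\begin{proof}
The group $\Gal(M(K')^{\sol}/(K')^{\sol})$ is normal in $\Gal(MK'/K')$ with solvable quotient. It therefore contains the perfect group $\Alt_m$. For the second statement, note that otherwise $K_v^{\sol}$ is separably closed.
\end{proof}

\begin{rem}\label{discrete}
Let $k$ and $K$ be as in Theorem \ref{mainthm1}, and let $\cO_k$ be the valuation ring of $k$, with uniformiser $\pi$. It is well known that any discrete valuation $v$ on $K$ is non-negative on $\cO_k$. Indeed, the group $1+\pi\cO_k$ is $\ell$-divisible for a prime $\ell$ which is invertible in $\cO_k$, so $v$ vanishes on it. Hence $v\geq0$ on $\pi\cO_k$. For $b\in\cO_k$ we get $v(\pi b^n)\geq0$ for all $n\geq1$, so $v(b)\geq0$.
\end{rem}

\section{Galois theory results}\label{galois}
In this section we construct extensions which are full at the valuations where we want an obstruction, and at very few others.

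\begin{lemma}\label{polynomial}
Let $k_0$ be a field, and let $m\geq5$ be a prime different from its characteristic. Let $g\in k_0[z]$ be monic and separable of degree $m-2$ with $g(0)\neq0$, and let $f=z^2g$. Then:
\begin{enumerate}
\item $f(z)-t$ is separable, with Galois group $\Sym_m$ over $k_0(t)$;
\item for every $b\in k_0^{\mathrm{alg}}$, the polynomial $f-b$ has at least two distinct roots.
\end{enumerate}
Such a $g$ always exists.
\end{lemma}
\begin{proof}
The polynomial $f(z)-t$ is irreducible of degree prime to the characteristic, so it is separable and its Galois group is transitive. By Hensel's lemma it has $m-2$ roots in $k_0^{\mathrm{alg}}((t))$ lifting the roots of $g$. The other two roots have valuation $1/2$, so they do not lie in this field. The Galois group therefore contains a transposition. A transitive group of prime degree which contains a transposition is the symmetric group.

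If $f-b=(z-b')^m$, then $f'(0)=0$ gives $b'=0$. Then $f=z^m$, which contradicts $g(0)\neq0$. Finally, if $k_0$ is finite take $g$ irreducible, and if $k_0$ is infinite take $g$ with distinct non-zero roots in $k_0$.
\end{proof}

Let $k$, $K$ and $\cV$ be as in Theorem \ref{mainthm1}, and let $k_0$ be the residue field of $k$. Choose $t\in K$ transcendental over $k$, so that $K/k(t)$ is finite. The \emph{Gauss valuation} on $k(t)$ is the unique extension of the valuation on $k$ for which $t$ is a unit and $\bar t$ is transcendental over $k_0$. It has finitely many extensions to $K$, and they are discrete.

\begin{lemma}\label{semiglobalM}
Let $T$ be the set of extensions of the Gauss valuation to $K$. Let $m\geq5$ be a prime with $m\neq\mathrm{char}\,k_0$ and $m>[K:k(t)]$. Then there is a Galois extension $M/K$ with $\Alt_m\subseteq\Gal(M/K)\subseteq\Sym_m$ which is unramified and full at every $v\in T$, and is not full at any other $v\in\cV$.
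\end{lemma}
\begin{proof}
Let $f\in\cO_k[z]$ be a monic lift of a polynomial over $k_0$ as in Lemma \ref{polynomial}. Let $M$ be the splitting field of $f(z)-t$ over $K$. For $v\in T$, the polynomial $\bar f(z)-\bar t$ is separable. Its Galois group over $\kappa(v)$ is a subgroup of $\Sym_m$ of index at most $[\kappa(v):k_0(\bar t)]<m$, so it contains $\Alt_m$. Hence $M$ is unramified and full at $v$.

Now suppose that $M$ is full at some $v\in\cV$. By Lemma \ref{persist}, the polynomial $f(z)-t$ is irreducible over the henselian field $K_v^{\sol}$. The absolute Galois group of $k$ is prosolvable. If $v$ were trivial on $k$, then $\kappa(v)$ would be finite over $k$, contrary to Lemma \ref{persist}. So $v$ extends the valuation on $k$.

Suppose that $v(t)<0$. Choose $\beta\in K_v^{\sol}$ with $\beta^m=t$. Then $t^{-1}(f(\beta z)-t)$ has integral coefficients and reduces to $z^m-1$. It has a root in $K_v^{\sol}$ by Hensel's lemma, a contradiction.

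Suppose that $v(t)\geq0$ and that $\bar t$ is algebraic over $k_0$. The field $K_v^{\sol}$ contains $k^{\sep}$, so its residue field contains $k_0^{\mathrm{alg}}$. By Lemma \ref{polynomial}(2), the polynomial $\bar f(z)-\bar t$ is a product of two coprime non-constant factors over this residue field. Hensel's lemma again contradicts irreducibility.

Therefore $t$ is a unit with transcendental residue, and $v\in T$.
\end{proof}

Now let $R=\C[[s,t]]$, with maximal ideal $\fm$ and fraction field $K$. Let $v_1$ and $v_2$ be the monomial valuations on $K$ with
$$
(v_1(s),v_1(t))=(1,2),\qquad (v_2(s),v_2(t))=(2,1).
$$
They are discrete. Their residue fields are rational function fields over $\C$, generated by the residues of $t/s^2$ and of $s/t^2$ respectively.

\begin{lemma}\label{localM}
Let $K=\C((s,t))$ and let $m\geq5$ be a prime. There is a Galois extension $M/K$ with group $\Sym_m$, and a finite set $T\supseteq\{v_1,v_2\}$ of discrete valuations on $K$, such that:
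\begin{enumerate}
\item $M$ is unramified and full at $v_1$ and at $v_2$;
\item every non-trivial valuation at which $M$ is full has a coarsening in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=st$, $\beta=s^3+t^3$ and $u=\alpha/\beta$. Let $f\in\C[z]$ be as in Lemma \ref{polynomial}, and let $M$ be the splitting field of $f(z)-u$ over $K$. For $i=1,2$, the element $u$ is a unit at $v_i$ and $\kappa(v_i)=\C(\bar u)$. This proves (1).

Let $T$ be the set of valuations on $K$ which dominate $R$ and for which $u$ is a unit with residue transcendental over $\C$. Every valuation in $T$ has the same centre $\mathfrak q$ on $R[u]$, namely the image of the prime $\fm R[U]$ under the surjection $R[U]\to R[u]$. The prime $\fm R[U]$ has height two and the surjection has non-zero kernel. So $R[u]_{\mathfrak q}$ is a noetherian local domain of dimension one. By the Krull--Akizuki theorem, $T$ is finite and consists of discrete valuations.

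Let $w$ be a non-trivial valuation at which $M$ is full. Suppose first that $R\subseteq\cO_w$, so that $w$ is trivial on $\C$. If the centre of $w$ on $R$ had height one, then $\kappa(w)$ would be a finite extension of a Laurent series field over $\C$, contrary to Lemma \ref{persist}. So the centre is $\fm$. If $w$ were non-trivial on $\C(u)$, then $K_w$ would contain a henselisation of $\C(u)$ with residue field $\C$, over which $f(z)-u$ has solvable Galois group. So $w$ is trivial on $\C(u)$, and $w\in T$.

In general, consider $\cO'=\bigcup_{r\in R}r\cO_w$. This is a ring containing $R$ and $\cO_w$. If $\cO'\neq K$, then $\cO'$ is the valuation ring of a non-trivial coarsening $w'$ of $w$. Since $K_{w'}$ embeds into $K_w$, the extension $M$ is full at $w'$. Hence $w'\in T$ by the previous paragraph.

It remains to exclude the case $\cO'=K$, in which $w$ is not bounded below on $R$. For $r\in R$, let
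$$
u_r=\frac{r\alpha}{1+r\beta}\in\fm,\qquad\text{so that}\qquad u-u_r=\frac{u}{1+r\beta}.
$$
Since $f$ has a simple root in $\C$, Hensel's lemma for $R$ gives $z_r\in R$ with $f(z_r)=u_r$. Let $\theta_1,\ldots,\theta_m$ be the roots of $f(z)-u$ in $K_w^{\sep}$. Then $\prod_i(z_r-\theta_i)=u_r-u$. Choose $r$ with $w(r)$ so negative that
$$
w(u_r-u)>m\cdot\max_{i\neq j}w(\theta_i-\theta_j).
$$
Then some root $\theta_i$ is closer to $z_r$ than to any other root, so $\theta_i\in K_w$ by Krasner's lemma. This contradicts the assumption that $M$ is full at $w$.
\end{proof}

\section{Reductions of elliptic curves}\label{elliptic}
We now turn to the global part of the obstruction.

\begin{defn}
Let $S$ be a non-empty finite set of discrete valuations on a field $K$. Let $A/K$ be an elliptic curve with good reduction $\bar A_v$ at each $v\in S$. A tuple $a=(a_v)\in\prod_{v\in S}\bar A_v(\kappa(v))$ is \emph{unliftable} if no positive multiple of $a$ lies in the image of the reduction map
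$$
A(K)\to\prod_{v\in S}\bar A_v(\kappa(v)).
$$
\end{defn}

\begin{lemma}\label{trace}
Let $a$ be unliftable, and let $L/K$ be a finite Galois extension. Then there is no point $P\in A(L)$ which reduces to $a_v$ at $w$ for every $v\in S$ and every extension $w$ of $v$ to $L$.
\end{lemma}
\begin{proof}
Suppose that $P$ is such a point. Fix $v\in S$ and an extension $w$ of $v$. Each $\sigma\in\Gal(L/K)$ induces a $\kappa(v)$-isomorphism $\kappa(w\circ\sigma)\to\kappa(w)$, which takes the reduction of $P$ at $w\circ\sigma$ to the reduction of $\sigma P$ at $w$. Since $a_v$ is defined over $\kappa(v)$, the point $\sigma P$ reduces to $a_v$ at $w$. Reduction is a homomorphism, so $\sum_\sigma\sigma P\in A(K)$ reduces to $[L:K]a_v$. This holds for every $v\in S$, a contradiction.
\end{proof}

\begin{lemma}\label{semiglobalA}
Let $K/k(t)$ be as in Lemma \ref{semiglobalM}, and let $v$ be an extension of the Gauss valuation to $K$. Then there is an elliptic curve $A/K$ with good reduction at $v$, and an unliftable point $a\in\bar A_v(\kappa(v))$.
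\end{lemma}
\begin{proof}
Let $E_0$ be an elliptic curve over $\cO_k$, given by a Weierstrass equation with unit discriminant, and let $\bar E$ be its special fibre. Identify the $x$-coordinate on $E_0$ with $t$. Then $k(E_0)/k(t)$ is a Galois extension of degree two whose involution is induced by $-1$. It is unramified at the Gauss valuation, with residue extension $k_0(\bar E)/k_0(\bar t)$. Let $K'$ be a compositum of $K$ and $k(E_0)$, and let $B$ be the smooth projective curve over $k^{\mathrm{alg}}$ with function field $K'k^{\mathrm{alg}}$.

The elliptic curves dominated by $B$ are isogeny factors of its Jacobian, so they have only countably many $j$-invariants. On the other hand, the maximal ideal of $\cO_k$ is uncountable. By varying the coefficients of $E_0$ in their residue classes, we obtain lifts of $\bar E$ with uncountably many $j$-invariants. Choose a lift $E$ over $\cO_k$ whose geometric generic fibre is not dominated by $B$. Then every point of $E(K')$ is algebraic over $k$.

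Let $A$ be the quadratic twist of $E$ by $k(E_0)/k(t)$, base changed to $K$. This quadratic extension is unramified at the Gauss valuation, so the twist can be formed over the valuation ring. Thus $A$ has good reduction at $v$, and for an extension $v'$ of $v$ to $K'$ there are injective homomorphisms
$$
A(K)\hookrightarrow E(K'),\qquad \bar A_v(\kappa(v))\hookrightarrow\bar E(\kappa(v'))
$$
which are compatible with reduction. The generic point $\eta\in\bar E(k_0(\bar E))$ is sent to $-\eta$ by the involution of $k_0(\bar E)/k_0(\bar t)$. It is therefore the image of a point $a\in\bar A_v(\kappa(v))$. The reduction of any point of $E(K')$ is algebraic over $k_0$, whereas $n\eta$ is not algebraic over $k_0$ for any $n\geq1$. Hence $a$ is unliftable.
\end{proof}

\begin{lemma}\label{localA}
Let $K=\C((s,t))$ and $S=\{v_1,v_2\}$. Let $E$ be an elliptic curve over $\C$, and let $a_1,a_2\in E(\C)$ be points whose difference has infinite order. Then $(a_1,a_2)$ is unliftable for $A=E_K$.
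\end{lemma}
\begin{proof}
A point $Q\in E(K)$ is a rational map from $\Spec(R)$ to $E$. It becomes a morphism after finitely many blow-ups at closed points, see \S26 of \cite{Lipman}. The fibre of the resulting scheme over $\fm$ is a point or a connected union of projective lines, so it maps to a single point $e\in E(\C)$. Both $v_1$ and $v_2$ have their centres in this fibre, so $Q$ reduces to $(e,e)$. No positive multiple of $(a_1,a_2)$ has this form.
\end{proof}

\section{A curve without solvable points}\label{curve}
\subsection{Anisotropic binary forms}
For a monic polynomial $F$ of degree $n$, write $N_F(U,V)=V^nF(U/V)$ for the associated binary form.

\begin{defn}
Let $v$ be a valuation on $K$. A monic non-constant polynomial $F\in\cO_v[z]$ is \emph{$m$-anisotropic at $v$} if every irreducible factor of $\bar F$ is separable and has Galois group $\Alt_m$ or $\Sym_m$ over $\kappa(v)$.
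\end{defn}

\begin{lemma}\label{normform}
Let $F$ be $m$-anisotropic at $v$, of degree $n$. Let $L/K$ be an $m$-small Galois extension, and let $w$ be an extension of $v$ to $L$. Then for all $b,b'\in L$,
$$
w(N_F(b,b'))=n\cdot\min(w(b),w(b')).
$$
In particular $w(F(b))\leq0$, and $N_F(b,b')=0$ only if $b=b'=0$.
\end{lemma}
\begin{proof}
Suppose that $\bar F$ has a root in $\kappa(w)$. Since $\kappa(w)/\kappa(v)$ is normal, $\kappa(w)$ contains the splitting field of an irreducible factor of $\bar F$. The decomposition group $G_w$ then surjects onto $\Alt_m$ or $\Sym_m$, which is impossible. Hence the reduction of $N_F$ has no non-trivial zero over $\kappa(w)$. The formula follows by homogeneity.
\end{proof}

The next lemma uses the standard device for producing polynomials which have a root in many extensions: one takes a factor for each possible decomposition group.

\begin{lemma}\label{intersective}
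Let $M/K$ be a Galois extension with group $G$, where $\Alt_m\subseteq G\subseteq\Sym_m$. Suppose that $M$ is unramified and full at each valuation in a finite set $S$ of discrete valuations. Then there is a monic separable polynomial $F\in K[z]$ which is $m$-anisotropic at every $v\in S$, and which has a root in every extension $K'/K$ over which $M$ is not full.
\end{lemma}
\begin{proof}
Let $D\subseteq G$ be a subgroup which does not contain $\Alt_m$. By weak approximation, choose $\theta_D\in M^D$ such that at each valuation of $M^D$ above some $v\in S$, it is integral and its residue generates the residue field over $\kappa(v)$. Let $F_D$ be the minimal polynomial of $\theta_D$ over $K$. Its coefficients are integral at each $v\in S$.

Every irreducible factor of $\bar F_D$ is the minimal polynomial of the residue of $\theta_D$ at some extension $w$ of $v$ to $M$. This residue generates the fixed field of $G_w\cap D$ in $\kappa(w)$. The group $G_w$ is $\Alt_m$ or $\Sym_m$, and $G_w\cap D$ does not contain $\Alt_m$, so it contains no non-trivial normal subgroup of $G_w$. The factor is therefore separable with Galois group $G_w$.

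Let $F$ be the product of the distinct polynomials among the $F_D$. If $M$ is not full over $K'$, then $D=\Gal(MK'/K')$ is one of the subgroups above, and $\theta_D\in K'$.
\end{proof}

\subsection{The construction}
\begin{propn}\label{construction}
Let $K$ be a field, and let $\emptyset\neq S\subseteq T$ be finite sets of discrete valuations on $K$. Suppose that we are given:
\begin{enumerate}
\item[(a)] a Galois extension $M/K$ with $\Alt_m\subseteq\Gal(M/K)\subseteq\Sym_m$, which is unramified and full at every $v\in S$;
\item[(b)] an elliptic curve $A/K$, with a Weierstrass equation which is integral and has unit discriminant at every $v\in S$;
\item[(c)] an unliftable tuple $(a_v)_{v\in S}$ in which no $a_v$ is the origin.
\end{enumerate}
Then there is a smooth projective geometrically connected curve $X/K$ such that:
\begin{enumerate}
\item $X(K_v)\neq\emptyset$ for every $v\in T$;
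\item $X(K')\neq\emptyset$ for every extension $K'/K$ over which $M$ is not full;
\item $X$ has a zero-cycle of degree one;
\item $X(L)=\emptyset$ for every $m$-small Galois extension $L/K$.
\end{enumerate}
\end{propn}
\begin{proof}
Let $F$ be as in Lemma \ref{intersective}. Its roots are non-zero by Lemma \ref{normform}. Let $x,y$ be the Weierstrass coordinates on $A$, and let $O$ be the origin. For $(x_0,y_0)\in K^2$, consider the function
$$
h=N_F(x-x_0,\,y-y_0)=\prod_{F(\theta)=0}\bigl((x-x_0)-\theta(y-y_0)\bigr)\in K(A).
$$
It has a pole at $O$ and no other poles. The curve $X$ will be given by the equation $F(z)h=c$ for a suitable $c\in K^\times$.

\emph{Choice of $(x_0,y_0)$.} For each root $\theta$ of $F$, the function $x-\theta y$ has degree three on $A_{K^{\mathrm{alg}}}$. It is separable, since a curve of genus one has no purely inseparable map to $\PP^1$ over an algebraically closed field. So it has finitely many critical values. Suppose that $(x_0,y_0)$ does not lie on $A$, and that for each $\theta$, the element $x_0-\theta y_0$ is not a critical value of $x-\theta y$. Then each factor of $h$ has simple zeros, and no two factors have a common zero on $A$. Hence $h$ has only simple zeros, and in particular it is separable.

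These conditions define a non-empty Zariski open subset of the plane. By weak approximation, the pairs which reduce to $a_v$ at every $v\in S$ form a product of two infinite subsets of $K$, which is Zariski dense. Fix such a pair in the open subset.

\emph{The curve.} For $c\in K^\times$, let $X\subseteq A\times\PP^1$ be the fibre product of
$$
c/h\colon A\to\PP^1\qquad\text{and}\qquad F\colon\PP^1\to\PP^1 .
$$
Both maps are finite and separable. The first is \'etale over $\infty$ and the second is \'etale over $0$. For $c$ outside a finite set, their branch loci are therefore disjoint, and we only consider such $c$. At each point of $X$ one of the two projections is then \'etale, so $X$ is smooth. The projection $X\to A$ is finite and flat, so every connected component of $X_{K^{\mathrm{alg}}}$ surjects onto $A_{K^{\mathrm{alg}}}$. Over a zero of $h$ there is only one point of $X$, given by $z=\infty$. Hence $X$ is geometrically connected.

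\emph{Choice of $c$, and proof of (1).} For each $v\in T$, choose $z_v\in\cO_v$ with $F(z_v)F'(z_v)\neq0$. Choose also $P_v\in A(K_v)\setminus\{O\}$ with $h(P_v)\neq0$, and if $v\in S$ require that $P_v$ reduces to $a_v$. This is possible because Hensel's lemma provides infinitely many points in each case. Let $c_v=F(z_v)h(P_v)\in K_v^\times$. For $v\in S$, both $x(P_v)-x_0$ and $y(P_v)-y_0$ have positive valuation, so $v(c_v)>0$.

Since $z_v$ is a simple root of $F(z)-c_v/h(P_v)$, the polynomial $F(z)-c/h(P_v)$ has a root in $K_v$ whenever $c$ is close enough to $c_v$. By weak approximation, we can choose $c\in K^\times$ outside the finite set above and this close to $c_v$ for all $v\in T$, with
\begin{equation}\label{cpositive}
v(c)>0\qquad\text{for all }v\in S.
\end{equation}
This proves (1).

\emph{Proof of (2) and (3).} If $M$ is not full over $K'$, then $F$ has a root $\theta\in K'$, and $(O,\theta)\in X(K')$. This applies when $K'$ is the fixed field of a Sylow subgroup of $\Gal(M/K)$. The degrees of these fields have greatest common divisor one, which gives (3).

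\emph{Proof of (4).} Let $L/K$ be $m$-small, and suppose that $(P,z)\in X(L)$. If $P=O$ then $F(z)=0$, which Lemma \ref{normform} excludes. If $z=\infty$ then $h(P)=0$, and the same lemma gives $P=(x_0,y_0)$, which does not lie on $A$. So we have an equality
$$
F(z)\,N_F(x(P)-x_0,\,y(P)-y_0)=c
$$
in $L$. Let $w$ be any extension to $L$ of a valuation $v\in S$. By Lemma \ref{normform} and \eqref{cpositive},
$$
\deg(F)\cdot\min\bigl(w(x(P)-x_0),\,w(y(P)-y_0)\bigr)=w(c)-w(F(z))>0 .
$$
Thus $P$ reduces to $a_v$ at $w$, contradicting Lemma \ref{trace}.
\end{proof}

\begin{rem}\label{globalrem}
The hypotheses of Proposition \ref{construction} cannot be met over a global field. Its residue fields are finite, so no extension is full at any valuation, and every point on the reduction of an elliptic curve is torsion.
\end{rem}

\section{Counterexamples to the Hasse principle}\label{hasse}
\subsection{Curves}
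In both proofs below, the prime $m$ can be taken arbitrarily large. This gives the stronger statement made in the introduction.

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Let $m$, $M$ and $T$ be as in Lemma \ref{semiglobalM}, and let $S$ consist of one valuation from $T$. Let $A$ and $a$ be given by Lemma \ref{semiglobalA}. A minimal Weierstrass equation at this valuation has unit discriminant, and an unliftable point is not the origin. So Proposition \ref{construction} gives a curve $X$ with a zero-cycle of degree one and no solvable point. Let $v\in\cV$. Either $v\in T$ or $M$ is not full over $K_v$, and in both cases $X(K_v)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $M$ and $T$ be as in Lemma \ref{localM}, and let $S=\{v_1,v_2\}$. Let $A$ and $(a_1,a_2)$ be as in Lemma \ref{localA}, with neither $a_i$ equal to the origin. Proposition \ref{construction} gives a curve $X$ with a zero-cycle of degree one and no solvable point. Let $w$ be a non-trivial valuation on $K$. If $M$ is not full at $w$, then $X(K_w)\neq\emptyset$. Otherwise $w$ has a coarsening $v\in T$. Then $K_v$ embeds into $K_w$, and again $X(K_w)\neq\emptyset$.
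\end{proof}

\subsection{A surface over $\Q(t)$}
From now on let $K=\Q(t)$. Here an extension can be full at infinitely many valuations, so we cannot supply all of the local points by approximation. We add a variable instead. Let
$$
F(z)=z^5+z^2-t,\qquad \gamma=7\cdot5^{-9}.
$$
Let $A/K$ be the elliptic curve whose affine part $A^\circ$ is
$$
(t^3-t)\,y^2=x(x-1)(x+8),
$$
and let $h=N_F(x-t,\,y-1)$. The point $P_0=(0,0)$ lies on $A^\circ$, and $h(P_0)=t-t^2-t^5$.

\begin{defn}
Let $Z\subseteq A^\circ\times\mathbb{A}^2$ be the surface consisting of the triples $(P,z_1,z_2)$ with
$$
F(z_1)\,F(z_2)\,h(P)=\gamma\,h(P_0),\qquad F'(z_1)\neq0 .
$$
\end{defn}

The projection $(P,z_1,z_2)\mapsto(P,z_2)$ is \'etale, so $Z$ is smooth. Consider the monic polynomial $F(z_1)-\gamma h(P_0)/(F(z_2)h)$ in $z_1$ over $K^{\mathrm{alg}}(A)(z_2)$. Its constant term has a simple pole at each root of $F(z_2)$, and its other coefficients are regular there. It is therefore irreducible, by its Newton polygon. Hence $Z$ is geometrically integral.

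Let $v_0$ be the Gauss valuation on $K$ which extends the $7$-adic valuation, normalised so that $v_0(7)=1$.

\begin{lemma}\label{Znopoints}
The surface $Z$ has no solvable point.
\end{lemma}
\begin{proof}
Consider the elliptic curves $E_0\colon s^2=t^3-t$ and $E\colon y^2=x(x-1)(x+8)$ over $\Q$. Then $A$ is the twist of $E$ by $\Q(E_0)/\Q(t)$. A point $(x(t),y(t))\in A^\circ(K)$ defines a morphism $E_0\to E$ by $(t,s)\mapsto(x(t),s\,y(t))$. At the prime $3$, the curve $E_0$ has good reduction and $E$ has multiplicative reduction, so they are not geometrically isogenous. The morphism is therefore constant, which forces $y(t)=0$. Hence $A(K)$ is killed by $2$.

The curves $E_0$ and $E$ have the same good reduction at $7$, and $A$ has good reduction at $v_0$. The point $a=(\bar t,1)\in\bar A_{v_0}(\F_7(\bar t))$ corresponds to the identity map $\bar E_0\to\bar E$. It has infinite order, so it is unliftable.

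By Lemma \ref{polynomial} with $g=z^3+1$, the polynomial $F$ is $5$-anisotropic at $v_0$. Suppose that $(P,z_1,z_2)\in Z(L)$ for a finite solvable Galois extension $L/K$, and let $w$ be any extension of $v_0$ to $L$. We have $v_0(\gamma h(P_0))=1$, and $w(F(z_i))\leq0$ by Lemma \ref{normform}. So $w(h(P))>0$, and the same lemma shows that $P$ reduces to $a$ at $w$. This contradicts Lemma \ref{trace}.
\end{proof}

\begin{lemma}\label{largevalues}
Let $v$ be a valuation on $K$, and let $b\in K_v$ satisfy $v(b)<-4v(5)$. Then $z^5+z^2-b$ has a simple root in $K_v^{\sol}$.
\end{lemma}
\begin{proof}
Choose $\beta\in K_v^{\sol}$ with $\beta^5=b$. Substituting $z=\beta u$, we need a simple root of $q(u)=u^5+\beta^{-3}u^2-1$. The hypothesis gives $v(\beta^{-3})>2v(5)\geq0$. So $q$ has integral coefficients, $v(q'(1))=v(5)$, and $v(q(1))>2v(q'(1))$. Newton's form of Hensel's lemma gives a root $u$ with $v(u-1)>v(5)$. Then $v(q'(u))=v(5)$, so the root is simple.
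\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
By Lemma \ref{Znopoints}, it remains to find the local points. Assume that $\Q^{\sol}$ and all of the fields $\F_\ell(t)^{\sol}$ are PAC, and let $v$ be a non-trivial valuation on $K$.

Suppose first that $v=v_0$. By Hensel's lemma there is $y\in K_v$ with $y^2=(t+8)/(t+1)$ and $v(y-1)=1$. Then $P=(t,y)$ lies on $A^\circ$, and $h(P)=-t(y-1)^5$ has valuation $5$. Taking $z_2=0$, the equation of $Z$ becomes
$$
z_1^5+z_1^2=t-\frac{\gamma h(P_0)}{t\,h(P)} .
$$
The right hand side has valuation $-4$ and $v(5)=0$, so Lemma \ref{largevalues} gives a point of $Z(K_v^{\sol})$.

Now suppose that $v\neq v_0$. We take $P=P_0$, so we need to solve
\begin{equation}\label{planecurve}
F(z_1)F(z_2)=\gamma,\qquad F'(z_1)\neq0
\end{equation}
in $K_v^{\sol}$. If $F$ has a root $\theta$ in $K_v^{\sol}$, then this root is simple. Choose $z_2\in K$ with $v(z_2)$ very negative, so that $\gamma/F(z_2)$ is close to zero. Hensel's lemma then gives a solution with $z_1$ close to $\theta$. We may therefore assume that $F$ has no root in $K_v^{\sol}$. By Lemma \ref{largevalues}, this implies that $v(t)\geq-4v(5)$.

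If $v(5)>0$, take $z_2=0$. The equation becomes $z_1^5+z_1^2=t-\gamma/t$. We have
$$
v(\gamma/t)=-9v(5)-v(t)\leq-5v(5)<-4v(5)\leq v(t),
$$
so Lemma \ref{largevalues} applies.

We are left with the case $v(5)=0$ and $v(t)\geq0$. The polynomial $F$ is irreducible over $K_v$, since a factor of degree at most four has a root in $K_v^{\sol}$. By Hensel's lemma, $\bar F$ is a power of an irreducible polynomial. Comparing the coefficients of $z^4$ and $z^2$ shows that it is not the fifth power of a linear polynomial. So $\bar F$ is irreducible, and it is separable because $v(5)=0$. It has no root in $\kappa(v)^{\sol}$, since such a root would lift to $K_v^{\sol}$. In particular, $\bar t$ is not algebraic over a finite field.

This has two consequences. Firstly $v(7)=0$, since otherwise $v=v_0$, and so $\gamma$ is a unit. Secondly, $\kappa(v)$ is algebraic over $\Q$ or over a rational function field $\F_\ell(\bar t)$. Then $\kappa(v)^{\sol}$ is algebraic over a PAC field, so it is PAC by Corollary 11.2.5 of \cite{FJ}. The curve $\bar F(z_1)\bar F(z_2)=\bar\gamma$ is geometrically integral, by the same Newton polygon argument as for $Z$. It therefore has a $\kappa(v)^{\sol}$-point with $\bar F'(z_1)\neq0$. By Hensel's lemma, this point lifts to a solution of \eqref{planecurve} in a solvable unramified extension of $K_v$.

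For the last statement of the theorem, recall that if the Hasse principle for solvable points holds over a global field, then the maximal solvable extension of that field is PAC.
\end{proof}

\begin{rem}
The same equations give an unconditional counterexample over $\Q_7(t)$, for the set $\cV$ of Theorem \ref{mainthm1}. The proof of Lemma \ref{Znopoints} is unchanged. By the proof of Lemma \ref{semiglobalM}, the Galois group of $F$ over $K_v$ is solvable for every $v\in\cV$ other than the Gauss valuation. So only the first two cases of the proof above occur, and these do not use the PAC hypothesis.
\end{rem}

Our obstruction needs the local solvable points to be confined to a small part of an abelian variety. This suggests the following question.

\begin{qst}
Over the fields of Theorems \ref{mainthm1} and \ref{mainthm2}, does the Hasse principle for solvable points hold for torsors under abelian varieties?
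\end{qst}

\end{document}
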